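\documentclass[aps,pra,reprint,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal thermodynamic uncertainty relations for stochastic excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motors, receptors and thermal machines work by leaving a resting state and returning to it. The relative fluctuations of a current over one such excursion are known to obey a lower bound that decays as $e^{-\Sigma}$, where $\Sigma$ is the mean entropy production per excursion. This bound follows from a fluctuation theorem and cannot be improved by that symmetry alone. In this work, we show that no Markov jump process approaches it at large $\Sigma$. Given its duration and its state at half time, an excursion consists of two independent halves, and this property characterizes the attainable statistics of currents and entropy production. From it we derive the optimal uncertainty relation for excursion currents. It decays as $2e^{-\Sigma/2}$ and is saturated at every $\Sigma$ by a two-state system, so high precision costs twice the previously known minimum. We also prove the bound $1/(e^{\Sigma/2}-1)$ for all time-antisymmetric observables, and find the optimal bound on the probability of a wrong sign. Dissipation away from the entry and exit transitions adds less than one to the squared signal-to-noise ratio, and we obtain a corresponding constraint on the steady state noise. We apply the results to the absorption refrigerator and to entropy inference from three-outcome excursions.
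\end{abstract}

\maketitle

\section{Introduction}

Many small machines rest in a region $A$ of their state space, enter a region $B$ to carry out a task, and then come back. Fiusa, Harunari, Hegde and Landi developed a theory of counting observables over these \emph{stochastic excursions}~\cite{Framework,Letter}. They expressed the steady state noise through the statistics of one excursion, and derived a fluctuation theorem and a thermodynamic uncertainty relation (TUR) for individual excursions. Excursions have since been used to describe transport in quantum dots~\cite{DQD} and to infer hidden dissipation~\cite{Inference,Gu}.

Uncertainty relations were first found for long-time currents~\cite{Barato,Gingrich}, and later for cycle currents~\cite{Polettini} and for first-passage and waiting times~\cite{Pal,Skinner}. The excursion TUR belongs to a different family, whose only input is a fluctuation theorem~\cite{Hasegawa,Potts}. The tightest members of this family are known, both for variances~\cite{Timpanaro,Falasco,Francica,Nishiyama} and for the probability of a wrong sign~\cite{Merhav,Generalized}. They are saturated by two-point distributions. This leaves open whether the excursions of a Markov network can produce such distributions and, if they cannot, what the true limits are.

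Our goal is to answer these questions. The additional input is the Markov property at the midpoint of the excursion. That the Markov property yields positivity under time reflection is a classical idea in Euclidean field theory, see e.g.\ Ref.~\cite{Jorgensen}. We apply it to a trajectory of random duration. For excursions, we show that it is the only further constraint on the statistics of currents and entropy production, and we solve the resulting optimization problems.

The paper is organized as follows. Sec.~\ref{sec:formalism} fixes the notation and recalls the known bounds. In Sec.~\ref{sec:midpoint}, we state the midpoint decomposition and its converse. Sec.~\ref{sec:tur} contains the uncertainty relations, including our main result, Eq.~\eqref{main}. In Sec.~\ref{sec:noise}, we separate boundary from bulk dissipation and turn to the steady state noise. Sec.~\ref{sec:applications} treats two applications, and Sec.~\ref{sec:conclusion} concludes. Proofs are collected in Appendix~\ref{app:proofs}.

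\section{Formalism}\label{sec:formalism}

Consider an irreducible Markov jump process on a finite set of states. The rate of the transition $y\to x$ through channel $\ell$ is $W_{\ell xy}$, the escape rate from $x$ is $\Gamma_x$, and the steady state is $p^{\rm ss}$. We assume that $W_{\ell xy}>0$ if and only if $W_{\ell yx}>0$, and set $k_B=1$.

\subsection{Excursions}

The states are divided into nonempty regions $A$ and $B$. An excursion is a path $\gamma: x\to z_1\to\dots\to z_N\to y$, with $x,y\in A$, $z_i\in B$ and $N\ge1$. If $\tau_i$ is the residence time in $z_i$, its duration is $\hat T=\sum_i\tau_i$ and its weight is
\begin{equation}
 w(\gamma)=W_{\ell_Nyz_N}e^{-\Gamma_{z_N}\tau_N}\cdots e^{-\Gamma_{z_1}\tau_1}W_{\ell_0z_1x}.
\end{equation}
The time-reversed excursion is denoted $\tilde\gamma$. We work with ensembles of the form
\begin{equation}\label{ensemble}
 P(\gamma)=\alpha(x)\beta(y)w(\gamma),
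\end{equation}
where $\alpha$ and $\beta$ are non-negative functions on $A$ with the same support. Two cases from Ref.~\cite{Framework} are included.

(i) \emph{Returning excursions} start and end in one given state, on which $\alpha$ and $\beta$ are supported.

(ii) \emph{Stationary excursions} are all those seen in a long trajectory. Here $\alpha=p^{\rm ss}/K$ and $\beta=1$, where $K$ is the number of excursions per unit time.

The size of $A$ is arbitrary in both cases, and they coincide when $|A|=1$. Conditioning on two distinct endpoints is treated in Sec.~\ref{sec:distinct}.

\subsection{Currents and entropy production}

Let $\hat N_{\ell xy}$ be the number of transitions $y\to_\ell x$ in an excursion, including the first and the last. A \emph{current} is a counting observable with antisymmetric weights,
\begin{equation}
 \hat Q=\sum_{\ell,x,y}\nu_{\ell xy}\hat N_{\ell xy},\qquad \nu_{\ell xy}=-\nu_{\ell yx}.
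\end{equation}
The entropy production and its mean are
\begin{equation}\label{sigma}
 \hat\Sigma(\gamma)=\ln\frac{P(\gamma)}{P(\tilde\gamma)},\qquad \Sigma=E(\hat\Sigma).
\end{equation}
In case (i), $\hat\Sigma$ is the current with weights $\ln(W_{\ell xy}/W_{\ell yx})$, as in Ref.~\cite{Framework}. In case (ii), it also contains the change $\ln(p_x^{\rm ss}/p_y^{\rm ss})$ of the system entropy. Then $K\Sigma$ is the steady state entropy production rate of the transitions that touch $B$, and hence a lower bound on the total rate. The number of jumps has an exponential tail, so $\hat Q$, $\hat\Sigma$ and $\hat T$ have finite moments. We assume $\Sigma>0$, since otherwise all currents have zero mean.

\subsection{Bounds from the fluctuation theorem}

Define $\theta=\theta(\Sigma)\in(0,1)$ and the function $F$ by
\begin{equation}\label{F}
 \Sigma=4\theta\artanh\theta,\qquad F(\Sigma)=\frac{1-\theta^2}{2\theta^2}.
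\end{equation}
For returning excursions, the TUR of Ref.~\cite{Framework} is
\begin{equation}\label{old}
 \frac{\var(\hat Q)}{E(\hat Q)^2}\ge\frac{2}{e^{\Sigma}-1}.
\end{equation}
The tightest bound implied by the fluctuation theorem~\cite{Timpanaro,Falasco} reads, in our notation,
\begin{equation}\label{FTbest}
 \frac{\var(\hat Q)}{E(\hat Q)^2}\ge 2F(2\Sigma).
\end{equation}
Both decay as $e^{-\Sigma}$, and both extend to any observable that is odd under time reversal.

\section{Midpoint decomposition of an excursion}\label{sec:midpoint}

\subsection{Two independent halves}

Label an excursion by its \emph{midpoint} $m=(t,z)$, where $t$ is the duration and $z\in B$ is the state occupied at time $t/2$. Let $h_1$ be the first half of the excursion and $h_2$ the time reverse of the second half. Both are paths that enter $B$ at time zero and are found in $z$ at time $t/2$, without having left $B$.

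Conditioned on $m$, the halves are independent:
\begin{equation}\label{product}
 P(h_1,h_2|m)=p_m(h_1)\,\tilde p_m(h_2),
\end{equation}
where $p_m$ and $\tilde p_m$ are probability distributions with the same support. Moreover,
\begin{equation}\label{difference}
 \hat Q=f(h_1)-f(h_2),\qquad \hat\Sigma=s_m(h_1)-s_m(h_2).
\end{equation}
Here $f(h)$ is the sum of the weights $\nu$ along $h$, and $s_m=\ln(p_m/\tilde p_m)$. The proof is in Appendix~\ref{app:midpoint}.

The intuition is as follows. Time reversal exchanges $h_1$ and $h_2$, which gives the fluctuation theorem. Independence says more. The system can retrace its steps, in which case $\hat Q=\hat\Sigma=0$. To suppress such bounces, the system must be unlikely to enter by the usual way out, and also unlikely to leave by the usual way in. Each of the two requirements costs entropy.

\subsection{Attainable statistics}

Eqs.~\eqref{product} and~\eqref{difference} have a converse. Consider a \emph{star network} with $A=\{0\}$, in which each $z\in B$ is connected only to $0$, through finitely many channels with
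\begin{equation}\label{star}
 W_{\ell z0}=\lambda_z\,p_z(\ell),\quad W_{\ell0z}=\tilde p_z(\ell),\quad \nu_{\ell z0}=f_z(\ell).
\end{equation}
Here $\lambda$, $p_z$ and $\tilde p_z$ are positive probability vectors. An excursion selects $z$ with probability $\lambda_z$, and then selects its entry and exit channels independently from $p_z$ and $\tilde p_z$. Every finite mixture of distributions of the form~\eqref{product}--\eqref{difference} on finite alphabets is therefore realized by a star. We show in Appendix~\ref{app:midpoint} that \emph{the joint distribution of $\hat Q$ and $\hat\Sigma$ in any network is a limit, in total variation, of those of star networks.} Up to closure, these mixtures are thus exactly the attainable statistics.

Multiple channels are only a convenience. A state $z$ can be replaced by a cluster of states $z_\ell$, each attached to $0$ by one transition with the rates~\eqref{star}. If the states of the cluster are joined by equal rates with zero weights, the star statistics are recovered as these rates grow.

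\section{Thermodynamic uncertainty relations}\label{sec:tur}

\subsection{Currents}

For every network, every ensemble~\eqref{ensemble}, and every current with nonzero mean,
\begin{equation}\label{main}
 \frac{\var(\hat Q)}{E(\hat Q)^2}\ge F(\Sigma).
\end{equation}
This is our main result, proved in Appendix~\ref{app:main}. It also holds when all averages, including $\Sigma$, are conditioned on the duration $\hat T$.

The bound is attained at every $\Sigma$. Take the star with one state in $B$ and two channels $\ell=\pm$, with
\begin{equation}\label{twostate}
 p(\pm)=\frac{1\pm\theta}{2},\quad \tilde p(\pm)=\frac{1\mp\theta}{2},\quad f(\pm)=\pm\frac12 .
\end{equation}
This describes a single level between two reservoirs, with $\hat Q$ the transferred charge. One finds $E(\hat Q)=\theta$, $\var(\hat Q)=(1-\theta^2)/2$ and $\Sigma=4\theta\artanh\theta$. Hence no larger function of $\Sigma$ can replace $F$.

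Table~\ref{tab} compares the bounds. The ratio of Eq.~\eqref{main} to Eq.~\eqref{old} grows as $e^{\Sigma/2}$. Equivalently, a small relative variance $\epsilon^2$ requires $\Sigma\simeq2\ln(2/\epsilon^2)$, whereas the fluctuation theorem demands only $\Sigma\simeq\ln(4/\epsilon^2)$.

\begin{table}[b]
\caption{Lower bounds on the relative variance per excursion.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Bound & $\Sigma\to0$ & $\Sigma\to\infty$\\ \hline
Eq.~\eqref{old}, Ref.~\cite{Framework} & $2/\Sigma-1$ & $2e^{-\Sigma}$\\
Eq.~\eqref{FTbest}, Refs.~\cite{Timpanaro,Falasco} & $2/\Sigma-2/3$ & $4e^{-\Sigma}$\\
Eq.~\eqref{odd}, all odd observables & $2/\Sigma-1/2$ & $e^{-\Sigma/2}$\\
Eq.~\eqref{main}, currents (optimal) & $2/\Sigma-1/3$ & $2e^{-\Sigma/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Distinct endpoints}\label{sec:distinct}

Ref.~\cite{Framework} also considers excursions conditioned to go from $x$ to $y\neq x$, together with those from $y$ to $x$. Let $\Sigma_{xy}$ and $\Sigma_{yx}$ be the corresponding means of the current with weights $\ln(W_{\ell x'y'}/W_{\ell y'x'})$. Then
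\begin{equation}\label{distinct}
 \frac{\var(\hat Q)_{x\to y}+\var(\hat Q)_{y\to x}}{\big[E(\hat Q)_{x\to y}+E(\hat Q)_{y\to x}\big]^2}\ge F(\Sigma_{xy}+\Sigma_{yx}).
\end{equation}
This is an instance of a known inequality~\cite{Francica,Nishiyama}. We add only that a Markov network saturates it. Take $B=\{z\}$, join $x$ to $z$ by the two channels~\eqref{twostate}, and join $z$ to $y$ by one transition with equal rates and zero weight. In each direction the mean is $\theta/2$, the variance is $(1-\theta^2)/4$, and the entropy production is $2\theta\artanh\theta$.

Together, Eqs.~\eqref{main} and~\eqref{distinct} give the optimal excursion TUR for every choice of endpoints. In both, $F$ is evaluated at the entropy produced in one round trip. Setting $x=y$ in Eq.~\eqref{distinct} counts that trip twice and yields only Eq.~\eqref{FTbest}.

\subsection{Arbitrary antisymmetric observables}

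Let $\hat O$ be any square-integrable observable with $\hat O(\tilde\gamma)=-\hat O(\gamma)$ and nonzero mean. It need not be additive. Examples are the sign of a current and the product $\hat Q\hat T$. In Appendix~\ref{app:odd}, we prove
\begin{equation}\label{odd}
 \frac{\var(\hat O)}{E(\hat O)^2}\ge\frac{1}{e^{\Sigma/2}-1}.
\end{equation}
This is strictly stronger than Eq.~\eqref{FTbest} at every $\Sigma$. Indeed, writing $\Sigma=2a\tanh a$ gives $2F(2\Sigma)=1/(\cosh^2a-1)$, and $a\tanh a<2\ln\cosh a$ for $a>0$.

We do not claim that Eq.~\eqref{odd} is optimal. The model~\eqref{twostate} shows that its exponent is, and that at large $\Sigma$ its prefactor can be improved by at most a factor of two.

\subsection{Probability of a wrong sign}

Another measure of reliability is how often an antisymmetric observable points the wrong way,
\begin{equation}
 \varepsilon(\hat O)=P(\hat O<0)+\tfrac12P(\hat O=0).
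\end{equation}
This is also the error made when $\hat O$ is used to guess whether a recorded excursion is being played forward or backward. The fluctuation theorem allows $\varepsilon$ to be as small as $e^{-\Sigma}$ at large $\Sigma$~\cite{Merhav,Generalized}. For Markov excursions, the optimal bound is $\varepsilon(\hat O)\ge\varepsilon_*$, given in terms of a parameter $L>0$ by
\begin{equation}\label{error}
\begin{aligned}
 \Sigma&=\frac{2(L\cosh L-\sinh L)}{L+\sinh L},\\
 \varepsilon_*&=\frac12-\frac{(2L+\sinh L)\cosh L-2\sinh L-L}{2(L+\sinh L)^2}.
\end{aligned}
\end{equation}
The limits are $\varepsilon_*\simeq\frac12(1-\sqrt{\Sigma/3})$ at small $\Sigma$ and $\varepsilon_*\simeq(2/e)\,e^{-\Sigma/2}$ at large $\Sigma$. The bound is approached by $\hat O=\hat\Sigma$ in a two-state system with many channels, see Appendix~\ref{app:error}.

For a fixed midpoint, $1-\varepsilon(\hat\Sigma)$ is the area under the receiver operating characteristic for testing $p_m$ against $\tilde p_m$. Bounds on this area in terms of relative entropy appear in Ref.~\cite{Khajavi}. Here the constraint is the symmetrized relative entropy, averaged over midpoints.

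\section{Connection with the steady state noise}\label{sec:noise}

We now take $A=\{a\}$. The long-time current and noise are then~\cite{Framework}
\begin{equation}\label{JD}
 J=\frac{E(\hat Q)}{\mu},\qquad D=\frac{\var(\hat Q-J\hat T)+J^2/\Gamma_a^2}{\mu},
\end{equation}
with $\mu=E(\hat T)+1/\Gamma_a$. Expanding the variance gives the three noise sources of Ref.~\cite{Framework}, which involve $\var(\hat Q)$, $\var(\hat T)$ and their covariance. We show that dissipation constrains them jointly.

Write $\Sigma=\Sigma_\partial+\Sigma_B$. The boundary part $\Sigma_\partial$ is $\mu$ times the steady state entropy production rate of the transitions attached to $a$. The bulk part $\Sigma_B$ is the same quantity for the transitions inside $B$. Define
\begin{equation}
 \mathcal P=\frac1{F(\Sigma_\partial)},\quad \Pi=\frac{\Sigma_B}{2},\quad \Lambda=\mathcal P+\Pi+\mathcal P\Pi,
\end{equation}
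with $\mathcal P=0$ if $\Sigma_\partial=0$. For every real $c$,
\begin{equation}\label{joint}
\begin{aligned}
 \Lambda\var(\hat Q+c\hat T)\ge{}& E(\hat Q)^2+\mathcal Pc^2E(\hat T)^2\\
 &+\Pi\,E(\hat Q+c\hat T)^2 .
\end{aligned}
\end{equation}
The proof is in Appendix~\ref{app:joint}. Setting $c=0$ gives
\begin{equation}\label{bulk}
 \frac{E(\hat Q)^2}{\var(\hat Q)}\le\frac{1}{F(\Sigma_\partial)}+\frac{\Sigma_B}{2+\Sigma_B},
\end{equation}
which is optimal for every pair $(\Sigma_\partial,\Sigma_B)$. Bulk dissipation, however large, adds less than one to the squared signal-to-noise ratio. For example, a receptor that binds and unbinds through a single reaction has $\Sigma_\partial=0$. The standard deviation of any current per binding event then exceeds its mean, whatever the network of bound states.

Setting $c=-J$, and using $p_a^{\rm ss}=1/(\mu\Gamma_a)$, gives
\begin{equation}\label{Dbound}
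 \frac{D}{\mu J^2}\ge (p_a^{\rm ss})^2+\frac{1+\Pi\,(p_a^{\rm ss})^2+\mathcal P\,(1-p_a^{\rm ss})^2}{\Lambda}.
\end{equation}
The minimum of the right-hand side over $p_a^{\rm ss}$ is $1/[\Pi+2\theta(\Sigma_\partial)^2]\ge2/\Sigma$. Eq.~\eqref{Dbound} therefore refines the steady state TUR~\cite{Barato,Gingrich}, $D/J^2\ge2\mu/\Sigma$. It is an equality for the model~\eqref{twostate}, but we have not shown that it is attained for all values of its arguments.

\section{Applications}\label{sec:applications}

Both applications concern a current that takes only the values $+1$, $0$ and $-1$, with probabilities $P_+$, $P_0$ and $P_-$. By Eq.~\eqref{difference}, $f$ then takes at most two values for almost every midpoint. Let $r$ and $\tilde r$ be the probabilities of the larger value under $p_m$ and $\tilde p_m$. Conditioned on $m$,
\begin{equation}\label{three}
\begin{gathered}
 P_+^m=r(1-\tilde r),\qquad P_-^m=(1-r)\tilde r,\\
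 P_0^m=r\tilde r+(1-r)(1-\tilde r).
\end{gathered}
\end{equation}

\subsection{Absorption refrigerator}

In the five-level refrigerator of Refs.~\cite{Framework,Letter}, an excursion from the ground state cools ($+1$), fails ($0$) or heats ($-1$). The cold current is tightly coupled to the entropy production:
\begin{equation}
 \hat\Sigma=\mathcal F\hat Q,\qquad \mathcal F=\frac{\omega_h}{T_h}-\frac{\omega_c}{T_c}-\frac{\omega_w}{T_w},
\end{equation}
where the $\omega$'s and $T$'s are the gaps and temperatures of the hot, cold and work qubits.

Time reversal preserves the midpoint, so $P_-^m=e^{-\mathcal F}P_+^m$. Eq.~\eqref{three} gives $P_0^m\ge2\sqrt{P_+^mP_-^m}=2e^{-\mathcal F/2}P_+^m$. Averaging over $m$ and using normalization, we find
\begin{equation}\label{fridge}
 P_0\ge2\sqrt{P_+P_-},\qquad P_+\le\frac{1}{(1+e^{-\mathcal F/2})^2}.
\end{equation}
At the edge of the cooling window, $\mathcal F\to0$, at least half of the excursions fail and at most a quarter succeed. Frequent failures were noticed for particular parameters in Ref.~\cite{Framework}. Eq.~\eqref{fridge} shows that near this edge no choice of couplings avoids them. The same holds for any tightly coupled machine with three outcomes.

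\subsection{Inference from three-outcome excursions}

Ref.~\cite{Inference} bounds $\Sigma$ from below by the relative entropy between the distributions of $\hat Q$ and $-\hat Q$. For three outcomes, this estimator is $(P_+-P_-)\ln(P_+/P_-)$. We can now determine the least entropy production of any Markov network with given $P_\pm,P_0>0$:
\begin{equation}\label{inference}
 \Sigma_{\min}=
 \begin{cases}
 (P_+-P_-)\ln\dfrac{P_+}{P_-}, & P_0^2\ge4P_+P_-,\\[0.25cm]
 4\eta\artanh\eta, & P_0^2<4P_+P_-,
 \end{cases}
\end{equation}
where $\eta=\sqrt{1-2P_0}$. The proof is in Appendix~\ref{app:inference}.

In the first regime, the estimator of Ref.~\cite{Inference} is the best possible use of the three probabilities. The positive-bias counts reported there lie in this regime: 2254, 3680 and 490 for the outcomes $+1$, $0$ and $-1$. In the second regime, the scarcity of bounces fixes the bound. Any $P_0<1/2$ certifies dissipation, even if $P_+=P_-$ and the relative entropy vanishes.

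\section{Conclusion}\label{sec:conclusion}

We have determined the optimal trade-off between precision and dissipation for the currents of a stochastic excursion. Its exponent is half of the one allowed by the fluctuation theorem, because an excursion is built from two conditionally independent halves. The same structure constrains all antisymmetric observables, fixes the smallest probability of a wrong sign, and gives the optimal entropy estimate from three-outcome data. We also found that high precision per excursion must be paid for on the entry and exit transitions.

Two questions remain open. One is the optimal replacement for Eq.~\eqref{odd}. The other is whether coherent quantum dynamics, for which there need be no classical state at the midpoint, can violate Eq.~\eqref{main}.

\appendix

\section{Proof of results in the main text}\label{app:proofs}

\subsection{Midpoint decomposition [Eqs.~\eqref{product} and~\eqref{difference}] and its converse}\label{app:midpoint}

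Almost surely no jump occurs at time $t/2$, so $\gamma\mapsto(t,z,h_1,h_2)$ is a bijection up to a null set. We change variables from the residence times to $t$ and the internal jump times of $h_1$ and $h_2$. This has unit Jacobian, because the jump times of $\gamma$ are partial sums of the $\tau_i$, and those of $h_2$ are obtained by subtracting them from $t$.

For a half path $h$ that starts from $x(h)\in A$, let $w(h)$ be the product of its rates and survival factors up to time $t/2$. Let $\tilde w(h)$ be the same product with every rate replaced by the reverse rate. The survival factor of $z$ splits between the two halves, so
\begin{equation}
 P(\gamma)=\big[\alpha(x(h_1))\,w(h_1)\big]\big[\beta(x(h_2))\,\tilde w(h_2)\big].
\end{equation}
At fixed $m$, the two halves range independently over the same set. Normalizing the two brackets gives Eq.~\eqref{product}. The supports agree because $\alpha$ and $\beta$ have the same support and every transition has a reverse.

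Time reversal fixes $m$ and exchanges the halves. Hence Eq.~\eqref{sigma} gives $\hat\Sigma=s_m(h_1)-s_m(h_2)$. The expression for $\hat Q$ follows from the antisymmetry of the weights.

For the approximation by stars, condition on each half having at most $n$ jumps. The probability of this event tends to one as $n\to\infty$. Given $m$, the conditioning keeps the halves independent, and renormalizing $p_m$ and $\tilde p_m$ shifts $s_m$ by a constant that cancels in $\hat\Sigma$. The survival factors cancel in $s_m$, so $f$ and $s_m$ depend on $h$ only through its sequence of transitions.

There are finitely many such sequences, and the pair of sequences determines $\hat Q$ and $\hat\Sigma$. The conditioned distribution of this pair is an average of product distributions on a fixed finite set. By Carath\'eodory's theorem, it is a finite convex combination of them. Eq.~\eqref{star} realizes this combination, with one state for each term and one channel for each sequence in its support.

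\subsection{Uncertainty relation for currents [Eq.~\eqref{main}]}\label{app:main}

For two distributions $p,\tilde p$ with the same support, let
\begin{equation}
 \pi=\frac{p+\tilde p}{2},\qquad s=\ln\frac p{\tilde p},\qquad u=\tanh\frac s2 .
\end{equation}
Then $p=(1+u)\pi$, $\tilde p=(1-u)\pi$ and $E_\pi u=0$. The symmetrized relative entropy is
\begin{equation}
 S=E_ps-E_{\tilde p}s=E_\pi\psi(u),\quad \psi(u)=4u\artanh u .
\end{equation}
The series $\psi(u)=4\sum_{n\ge1}u^{2n}/(2n-1)$ shows that $\psi$ is convex in $u$, and also convex and increasing in $u^2$.

For a function $f$, put $d=E_pf-E_{\tilde p}f$ and $v=\var_pf+\var_{\tilde p}f$. We have $d=2\,{\rm cov}_\pi(f,u)$ and $\var_\pi f=v/2+d^2/4$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 d^2\le E_\pi(u^2)\,(2v+d^2).
\end{equation}
By Jensen's inequality $E_\pi(u^2)\le\theta(S)^2$, so
\begin{equation}\label{pair}
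 v\ge F(S)\,d^2 .
\end{equation}
This is the known inequality~\cite{Francica,Nishiyama} behind Eq.~\eqref{distinct}. There one takes for $p$ the distribution of the excursions $x\to y$, and for $\tilde p$ that of the reversed excursions $y\to x$.

We now apply Eq.~\eqref{CS} to $p_m$ and $\tilde p_m$. Let $\langle\cdot\rangle$ denote the average over $m$ and over $h$ drawn from $\pi_m$. By Eq.~\eqref{difference} and Jensen's inequality,
\begin{equation}\label{u2}
 \Sigma=\langle\psi(u)\rangle,\qquad \langle u^2\rangle\le\theta(\Sigma)^2 .
\end{equation}
By independence of the halves, $d_m=E(\hat Q|m)$ and $v_m=\var(\hat Q|m)$. Take the square root of Eq.~\eqref{CS}, average over $m$, and use Cauchy--Schwarz again:
\begin{equation}
 E(\hat Q)^2\le\langle u^2\rangle\,\langle2v_m+d_m^2\rangle .
\end{equation}
The law of total variance gives
\begin{equation}
 \langle2v_m+d_m^2\rangle=2\var(\hat Q)+E(\hat Q)^2-\var(d_m).
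\end{equation}
Therefore $E(\hat Q)^2\le\theta^2[2\var(\hat Q)+E(\hat Q)^2]$, which is Eq.~\eqref{main}. The distribution of $m$ played no role, so we may also condition on $\hat T$.

\subsection{Arbitrary antisymmetric observables [Eq.~\eqref{odd}]}\label{app:odd}

Pairing $\gamma$ with $\tilde\gamma$ gives the standard identity~\cite{Falasco}
\begin{equation}\label{tanh}
 E(\hat O)=E\big[\hat O\tanh(\hat\Sigma/2)\big].
\end{equation}
Hence $E(\hat O)^2\le E(\hat O^2)(1-R)$, where $R=E[\sech^2(\hat\Sigma/2)]$. It suffices to prove $R\ge e^{-\Sigma/2}$. We do so by bounding a Stieltjes transform in terms of $R$, and then expressing $\Sigma$ through that transform.

Fix $m$, and let unprimed and primed quantities refer to two independent samples from $\pi_m$. The conditional value of $R$ is the mean of $(1+u)(1-u')\sech^2[(s-s')/2]$. The term $u-u'$ is odd under exchange of the samples and drops out. With $X=\cosh s$, we have
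\begin{equation}
\begin{aligned}
 1\pm uu'&=\frac{\cosh[(s\pm s')/2]}{\cosh(s/2)\cosh(s'/2)},\\
 X+X'&=2\cosh\frac{s+s'}2\cosh\frac{s-s'}2 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}
\begin{aligned}
 R_m&=E_{\pi\otimes\pi}\,\frac{2(1+uu')}{X+X'}\\
 &=2\int_0^\infty\! dy\,\Big[\big(E_\pi e^{-yX}\big)^2+\big(E_\pi ue^{-yX}\big)^2\Big].
\end{aligned}
\end{equation}
Drop the second square and apply Cauchy--Schwarz with the function $e^{-Cy}$, $C>0$. This gives $R_m\ge4C\,[E_\pi(X+C)^{-1}]^2$. Averaging over $m$,
\begin{equation}
 R\ge4C\,G(C)^2,\qquad G(C)=\Big\langle\frac1{X+C}\Big\rangle .
\end{equation}
Let $C_0=1/R\ge1$, so that $G(C)\le1/(2\sqrt{CC_0})$. In particular, $1/G(C_0)\ge2C_0$. Since $(1/G)'=\langle(X+C)^{-2}\rangle/G^2\ge1$, we also have $G(C)\le1/(C+C_0)$ for $C\ge C_0$.

Next, substitute $C=\cosh a$ in the elementary integral $\int_0^\infty da/(\cosh a+\cosh s)=s/\sinh s$, and multiply by $X-1$. The result is
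\begin{equation}
 s\tanh\frac s2=\int_1^\infty\! dC\,\rho(C)\Big[\frac1{1+C}-\frac1{X+C}\Big],
\end{equation}
with $\rho(C)=\sqrt{(C+1)/(C-1)}$. By Eq.~\eqref{u2}, the average of the left-hand side is $\Sigma/2$. The two bounds on $G$ then give $\Sigma/2\ge H(C_0)$, where
\begin{equation}
\begin{aligned}
 H(C_0)={}&\int_1^{C_0}\! dC\,\rho(C)\Big[\frac1{1+C}-\frac1{2\sqrt{CC_0}}\Big]\\
 &+\int_{C_0}^\infty\! dC\,\rho(C)\Big[\frac1{1+C}-\frac1{C+C_0}\Big].
\end{aligned}
\end{equation}

It remains to show that $H(C_0)\ge\ln C_0$. The function $H$ is continuous and $H(1)=0$. For $C_0>1$, the boundary terms in its derivative cancel, and $C_0H'(C_0)=I_1+I_2$ with
\begin{equation}
 I_1=\int_1^{C_0}\frac{\rho(C)\,dC}{4\sqrt{CC_0}},\quad I_2=\int_{C_0}^\infty\frac{C_0\,\rho(C)\,dC}{(C+C_0)^2}.
\end{equation}
Put $\zeta=1/C_0$ and $k=\sqrt{(1-\zeta)/(1+\zeta)}$. In $I_1$ we use $\rho(C)/\sqrt C\ge\sqrt{(1+\zeta)/(C-1)}$, which gives
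\begin{equation}
 I_1\ge\tfrac12\sqrt{1-\zeta^2}=\frac{k}{1+k^2}.
\end{equation}
In $I_2$ we substitute $C=1/y$, so that $I_2=\int_0^\zeta dy\,\rho\,\zeta/(\zeta+y)^2$ with $\rho=\sqrt{(1+y)/(1-y)}\ge1$. On this interval $\zeta/(\zeta+y)^2\ge1/(1+y)^2$, because $(1-\zeta)(\zeta-y^2)\ge0$. Hence
\begin{equation}
\begin{aligned}
 I_2&\ge\int_0^\zeta\! dy\,\Big[\frac{\rho}{(1+y)^2}+\frac{\zeta}{(\zeta+y)^2}-\frac1{(1+y)^2}\Big]\\
 &=1-k+\frac{k^2}2 .
\end{aligned}
\end{equation}
Adding the two estimates,
\begin{equation}
 C_0H'(C_0)\ge1+\frac{k^2(1-k)^2}{2(1+k^2)}\ge1 .
\end{equation}
Thus $\Sigma/2\ge\ln C_0=-\ln R$, as required.

\subsection{Probability of a wrong sign [Eq.~\eqref{error}]}\label{app:error}

Applying Eq.~\eqref{tanh} to $\sgn\hat O$ and to $\sgn\hat\Sigma$ gives
\begin{equation}
 1-2\varepsilon(\hat O)=E(\sgn\hat O)\le E\big|\tanh(\hat\Sigma/2)\big|=E(\sgn\hat\Sigma).
\end{equation}
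For fixed $m$, exchange symmetry gives
\begin{equation}
\begin{aligned}
 E(\sgn\hat\Sigma|m)&=E_{\pi\otimes\pi}\big[(1+u)(1-u')\sgn(u-u')\big]\\
 &=E_{\pi\otimes\pi}|u-u'| .
\end{aligned}
\end{equation}
Represent the distribution of $u$ under $\pi_m$ by a non-decreasing function $u_m(\xi)$ of a variable $\xi$ uniform on $(-1,1)$. Then $|u-u'|=\sgn(\xi-\xi')(u-u')$, and the mean of $\sgn(\xi-\xi')$ over $\xi'$ is $\xi$. Therefore
\begin{equation}\label{gini}
 E(\sgn\hat\Sigma)=2\langle\xi\,u_m(\xi)\rangle,\qquad \Sigma=\langle\psi(u_m(\xi))\rangle .
\end{equation}

For $L>0$, put $Z=L+\sinh L$ and define $u_*(\xi)$ by
\begin{equation}
 u_*=\tanh\frac s2,\qquad \xi=\frac{s+\sinh s}{Z},\qquad |s|<L .
\end{equation}
Then $\psi'(u_*)=2(s+\sinh s)=2Z\xi$. Using $d\xi=(1+\cosh s)\,ds/Z$, we obtain
\begin{equation}
\begin{aligned}
 \langle\psi(u_*)\rangle&=\frac1Z\int_{-L}^L ds\,s\sinh s,\\
 2\langle\xi u_*\rangle&=\frac1{Z^2}\int_{-L}^L ds\,(s+\sinh s)\sinh s .
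\end{aligned}
\end{equation}
These are the expressions for $\Sigma$ and $1-2\varepsilon_*$ in Eq.~\eqref{error}. The first increases continuously from $0$ to $\infty$, because $|u_*(\xi)|$ increases to $1$ with $L$. We may thus choose $L$ so that it equals $\Sigma$.

Convexity gives $\psi(u_m)\ge\psi(u_*)+2Z\xi(u_m-u_*)$. Averaging yields $\langle\xi u_m\rangle\le\langle\xi u_*\rangle$, and hence $\varepsilon(\hat O)\ge\varepsilon_*$.

For optimality, take a star with one state in $B$ and $n$ channels. Let $\xi_\ell$ be the midpoints of $n$ equal subintervals of $(-1,1)$, and set $p(\ell)=[1+u_*(\xi_\ell)]/n$ and $\tilde p(\ell)=[1-u_*(\xi_\ell)]/n$. Both are normalized because $u_*$ is odd. The averages~\eqref{gini} converge to those of $u_*$ as $n\to\infty$.

\subsection{Boundary and bulk dissipation [Eqs.~\eqref{joint} and~\eqref{bulk}]}\label{app:joint}

We use the standard martingale representation of counting observables, see e.g.\ Ref.~\cite{VanVu}. Let $e$ denote a directed transition from $e^-$ to $e^+$, and $\bar e$ its reverse. Its mean count per excursion is $n_e=\mu W_ep^{\rm ss}_{e^-}$.

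On the transitions leaving $a$, both $p(e)=n_e$ and $\tilde p(e)=n_{\bar e}$ are probability vectors. Their symmetrized relative entropy is $\Sigma_\partial$. Likewise, $\Sigma_B=\sum'(n_e-n_{\bar e})\ln(n_e/n_{\bar e})$, where the primed sum runs once over each pair $e,\bar e$ inside $B$.

Let $\hat Y=\hat Q+c\hat T$. Let $\phi(z)$ be the mean of $\hat Y$ accumulated from $z\in B$ until the return, and set $\phi(a)=0$. The weights $g_e=\nu_e+\phi(e^+)-\phi(e^-)$ are antisymmetric and define the same $\hat Q$, since every excursion is closed. The backward equation for $\phi$ reads
\begin{equation}\label{backward}
 c+\sum_{e:\,e^-=z}W_eg_e=0,\qquad z\in B .
\end{equation}
After the first jump, $\hat Y$ therefore evolves as a martingale. Its variance grows at rate $\sum_{e^-=z}W_eg_e^2$ while the system is in $z$. Optional stopping at $\hat T$ gives
\begin{equation}
 \var(\hat Y)=\var_pg+E_{\tilde p}(g^2)+V,
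\end{equation}
where $V=\sum'(n_e+n_{\bar e})g_e^2$.

Let $b=\sum'(n_e-n_{\bar e})g_e$ be the bulk contribution to $E(\hat Q)$, so that $E_pg-E_{\tilde p}g=E(\hat Q)-b$. Multiply Eq.~\eqref{backward} by the mean time $\mu p_z^{\rm ss}$ spent in $z$ and sum over $z$. This gives $E_{\tilde p}g=b+cE(\hat T)$. Eq.~\eqref{pair} bounds $\var_pg+\var_{\tilde p}g$, while Cauchy--Schwarz gives
\begin{equation}
 b^2\le V\sum{}'\,\frac{(n_e-n_{\bar e})^2}{n_e+n_{\bar e}}\le V\,\Pi .
\end{equation}
Combining these results,
\begin{equation}
 \var(\hat Y)\ge\frac{[E(\hat Q)-b]^2}{\mathcal P}+\big[b+cE(\hat T)\big]^2+\frac{b^2}{\Pi}.
\end{equation}
Minimizing over $b$ yields Eq.~\eqref{joint}. If $\mathcal P=0$, then $b=E(\hat Q)$ and the first term is omitted. If $\Pi=0$, then $b=0$ and the last term is omitted. Eq.~\eqref{joint} follows directly in both cases.

To see that Eq.~\eqref{bulk} is optimal, let $B$ be a ring of at least three states with uniform rates $k_\pm$. Join each of them to $a$ by the two channels~\eqref{twostate}, with $\theta=\theta(\Sigma_\partial)$. The duration is then exponential with unit mean. The boundary current of Eq.~\eqref{twostate} has squared signal-to-noise ratio $1/F(\Sigma_\partial)$.

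The net displacement along the ring is independent of this current. It has mean $\delta=k_+-k_-$ and variance $k_++k_-+\delta^2$, and $\Sigma_B=\delta\ln(k_+/k_-)$. As $k_\pm\to\infty$ at fixed $\Sigma_B$, we have $\delta^2/(k_++k_-)\to\Sigma_B/2$. Its squared signal-to-noise ratio therefore tends to $\Sigma_B/(2+\Sigma_B)$. The best linear combination of two independent currents attains the sum of the two ratios.

\subsection{Three-outcome excursions [Eq.~\eqref{inference}]}\label{app:inference}

The first line of Eq.~\eqref{inference} is a lower bound by the log-sum inequality applied to Eq.~\eqref{sigma}, as shown in Ref.~\cite{Inference}. In the second regime, $P_0<P_++P_-$, so $P_0<1/2$. Eq.~\eqref{three} gives
\begin{equation}
 1-2P_0^m=-(2r-1)(2\tilde r-1)\le(r-\tilde r)^2\le E_\pi(u^2).
\end{equation}
The last step holds because $|r-\tilde r|$ is at most the total variation distance $E_\pi|u|$. Averaging and using Eq.~\eqref{u2}, we find $\eta\le\theta(\Sigma)$, which is the second lower bound.

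To attain the first line, note that the polynomial $y^2-(1+P_+-P_-)y+P_+$ has discriminant $P_0^2-4P_+P_-\ge0$. It is positive at $y=0$ and $y=1$ and has its minimum between them, so its roots lie in $(0,1)$. Call them $r$ and $1-\tilde r$. The two-channel star with $p=(r,1-r)$, $\tilde p=(\tilde r,1-\tilde r)$ and $f=(1,0)$ has the required probabilities, and $\hat\Sigma=\hat Q\ln(P_+/P_-)$.

To attain the second line, use a star with two states in $B$, attached as in Eq.~\eqref{twostate} with $\theta=\eta$ and $\theta=-\eta$. Each has failure probability $P_0$ and entropy production $4\eta\artanh\eta$, and their mean currents are $\pm\eta$. Since
\begin{equation}
 (P_+-P_-)^2=\eta^2+P_0^2-4P_+P_-<\eta^2,
\end{equation}
the weights $\lambda_z$ can be chosen to reproduce $P_+-P_-$.

\end{document}
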